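\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Ht}{\tilde{\mathrm{H}}}
\newcommand{\HL}{\mathrm{P}}
\newcommand{\KF}{\mathrm{K}}

\title[Casselman--Shalika formula for Speh representations]{A direct proof of the Casselman--Shalika type formula for unramified Speh representations}
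\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whittaker models, Casselman--Shalika, Speh representations}
\subjclass[2020]{Primary: 11F70. Secondary: 05E05, 22E50.}

\begin{document}

\begin{abstract}
Zelingher showed that the values at $\diag(g, I_{(k-1)c})$ of the normalized spherical vector in the $(k,c)$ model of an unramified Speh representation are modified Hall--Littlewood polynomials. He deduced this from the unramified computation of the Ginzburg--Kaplan integral. We give a direct proof by induction on $k$. It uses no zeta integrals and no analytic continuation, and every integral in it is a finite sum. The same argument computes the spherical vector on the whole group, as a sum over Gelfand--Tsetlin patterns of lattices.
\end{abstract}

\maketitle

\section{Introduction}

A model of a representation realizes its vectors as functions on the group. When the representation is unramified, one would like to know the function that corresponds to the spherical vector. For Whittaker models the answer is the formula of Shintani \cite{Shintani} and Casselman--Shalika \cite{CS}.

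Let $F$ be a non-archimedean local field. The $(k,c)$ models are analogs of Whittaker models for $\GL_{kc}(F)$, in which the entries of a $k \times k$ unipotent matrix are replaced by $c \times c$ blocks. Speh representations have such models \cite{CFGK23, LM}, and through them they enter several integral representations of $L$-functions \cite{CFGK19, Ginzburg, LM}. Lapid and Mao \cite{LM} raised the problem of finding a formula for the spherical vector. Zelingher \cite[Theorem 3.1]{Zelingher} solved it for elements of the form $\diag(g, I_{(k-1)c})$, where the values are modified Hall--Littlewood polynomials in the Satake parameters. In this article we give a new proof of his theorem, which is Theorem \ref{thm:main} below.

The proof in \cite{Zelingher} extracts the formula from Ginzburg's evaluation of an unramified zeta integral \cite[Section 3]{Ginzburg}, by means of Macdonald's formula and the Cauchy identity. That evaluation is equivalent to the theorem \cite[Remark 3.8]{Zelingher}, so it is where the difficulty lies. It rests on a series of manipulations of unipotent integrals, for which \cite{Ginzburg} refers to an earlier paper, and on Shintani's formula. The non-vanishing of the spherical vector at the identity is a further input, taken from \cite{CFGK19}. Zelingher asked for a more direct proof by a recurrence, and for a formula that contains all of Shintani's formula when $c=1$.

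We prove a recurrence in $k$ (Theorem \ref{thm:branching}). The only integral that has to be evaluated is that of an additive character over a lattice of matrices. The other tools are the Iwasawa decomposition and M\"obius inversion for subspaces of a finite vector space. The recurrence expresses the special values as a count of chains of submodules of a finite module. Symmetric functions enter only to name this count, through a classical consequence of Hall's theorem (Proposition \ref{prop:flags}). The non-vanishing at the identity is part of the proof, and the formulas of Shintani and Ginzburg become consequences. We also obtain the values of the spherical vector on the whole group (Corollary \ref{cor:GT}), which we have not seen in the literature.

The method has well-known sources. The integral that drives the induction is a block version of the one that Jacquet obtained from Godement sections \cite[Section 7]{Jacquet}. For $c=1$ and spherical data it is the propagation formula of Humphries \cite[Lemma 4.1]{Humphries}, who derives it from the Jacquet integral. It can also be viewed as a theta lift from $\GL_{(k-1)c}$ to $\GL_{kc}$. See \cite{ChenCheng} for this point of view when $c=1$, \cite{GomezZhu} for the transfer of generalized Whittaker models, and \cite{Minguez, FSX} for the role of matrices of full rank. The M\"obius inversion is the one in Tamagawa's summation of the Hecke series \cite{Tamagawa}. For $k=2$, a connection with subgroups of finite abelian groups appears in the work of Sato \cite{Sato}, and the spherical Shalika function was computed by Sakellaridis \cite{Sakellaridis}. A counterpart of the special values over finite fields is studied in \cite{CZ}.

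\section{Preliminaries}

\subsection{Lattices}

Let $\oo$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and let $q$ be the size of the residue field, so that $|\varpi| = q^{-1}$. Fix a character $\psi$ of $F$ that is trivial on $\oo$ and non-trivial on $\varpi^{-1}\oo$. For an invertible matrix $g$ of any size we write $|g| = |\det g|$. Fix $c \ge 1$ and put $R = \Mat_c(\oo)$. Haar measures give volume $1$ to $R$ and to the groups $\GL_r(\oo)$.

The map $b \mapsto b\oo^c$ identifies $\GL_c(F)/\GL_c(\oo)$ with the set of lattices in $F^c$. We have $g\oo^c \subset b\oo^c$ exactly when $b^{-1}g \in R$. In that case $|b^{-1}g| = q^{-\len(b\oo^c/g\oo^c)}$, where $\len$ is the length of an $\oo$-module. The lattice $bRg^{-1}$ has volume $|b|^c|g|^{-c}$. Since $R$ is self-dual for the pairing $\psi(\tr YZ)$,
\begin{equation}\label{eq:orthogonality}
\int_{bRg^{-1}} \psi(-\tr Y)\,dY =
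\begin{cases}
|b|^c|g|^{-c} & \text{if } b\oo^c \subset g\oo^c,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{Hall--Littlewood polynomials}

Let $s_\lambda$, $h_r$ and $\HL_\mu(x;t)$ be the Schur, complete and Hall--Littlewood symmetric functions \cite{Macdonald}. The Kostka--Foulkes polynomials are defined by $s_\lambda(x) = \sum_\mu \KF_{\lambda\mu}(t)\HL_\mu(x;t)$. With $\nn(\mu) = \sum_i (i-1)\mu_i$, the \emph{modified Hall--Littlewood polynomial} is
$$\Ht_\mu(y_1,\dots,y_k;q) = q^{\nn(\mu)} \sum_\lambda \KF_{\lambda\mu}(q^{-1})\, s_\lambda(y_1,\dots,y_k).$$
It has the following classical description (see \cite{Butler} and \cite[Sections 1.4 and 1.6]{Kirillov}). We recall the derivation to make clear that it holds for every $\oo$.

\begin{proposition}\label{prop:flags}
Let $E = \bigoplus_i \oo/\varpi^{\mu_i}\oo$. Then
$$\Ht_\mu(y_1,\dots,y_k;q) = \sum_{0 = E_0 \subset E_1 \subset \dots \subset E_k = E}\ \prod_{i=1}^k y_i^{\len(E_i/E_{i-1})},$$
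where the sum is over chains of submodules, with equalities allowed.
\end{proposition}

\begin{proof}
Put $u_\nu = q^{-\nn(\nu)}\HL_\nu(x;q^{-1})$. By Hall's theorem \cite[III (3.4)]{Macdonald}, the coefficient of $u_\mu$ in $u_\nu u_\rho$ is the number of submodules of $E$ of type $\nu$ and cotype $\rho$. Also $h_r = \sum_{|\nu| = r} u_\nu$ \cite[III.4, Example 1]{Macdonald}. So the coefficient of $y^\alpha$ on the right is the coefficient of $u_\mu$ in $h_{\alpha_1}\cdots h_{\alpha_k}$. This product equals $\sum_\lambda \KF_{\lambda\alpha}s_\lambda$, where the Kostka number $\KF_{\lambda\alpha}$ is the coefficient of $y^\alpha$ in $s_\lambda(y)$. Hence we get $q^{\nn(\mu)}\sum_\lambda \KF_{\lambda\mu}(q^{-1})\KF_{\lambda\alpha}$, the coefficient of $y^\alpha$ on the left.
\end{proof}

\subsection{\texorpdfstring{Speh representations and $(k,c)$ functionals}{Speh representations and (k,c) functionals}}

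Let $G = \GL_{kc}(F)$ and $K = \GL_{kc}(\oo)$. Let $P = MN$ be the upper triangular parabolic subgroup with $k$ diagonal blocks of size $c$. Its modulus character $\delta$ is given by
$$\delta^{1/2}(\diag(g_1,\dots,g_k)) = \prod_{j=1}^k |g_j|^{c(k+1-2j)/2}.$$
For $u \in N$ with blocks $u_{ij}$, put $\psi(u) = \psi(\sum_i \tr u_{i,i+1})$ and $du = \prod_{i<j} du_{ij}$. A \emph{$(k,c)$ functional} on a representation of $G$ is a non-zero linear form $\Lambda$ with $\Lambda(uf) = \psi(u)\Lambda(f)$ for all $u \in N$ and all vectors $f$.

Throughout, $z = (z_1,\dots,z_k) \in \mathbb{C}^k$ satisfies
\begin{equation}\label{eq:condition}
z_i - z_j \not\equiv \pm 1, \dots, \pm c \pmod{\tfrac{2\pi\sqrt{-1}}{\log q}\mathbb{Z}} \qquad \text{for all } i,j,
\end{equation}
and $y_i = q^{-z_i}$. The \emph{unramified Speh representation} with parameter $z$ is the normalized induced representation
$$\Delta_z = \Ind_P^G\left(|\det|^{z_1} \boxtimes \dots \boxtimes |\det|^{z_k}\right).$$
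Its spherical (that is, $K$-fixed) vectors form a line. We take from the literature the two facts that are needed to define its model: $\Delta_z$ is irreducible \cite[Theorem 4.2]{Zelevinsky}, and its $(k,c)$ functional $\Lambda$ is unique up to a scalar \cite{CFGK23, LM}. The \emph{$(k,c)$ model} of $\Delta_z$ is the space of functions $h \mapsto \Lambda(hf)$ on $G$, for $f \in \Delta_z$.

We write $W_z$ for the spherical vector in the model with $W_z(I_{kc}) = 1$. Its existence is proved below. Since $G = NMK$, it is determined by the function
$$w_z(g_1,\dots,g_k) = (\delta^{-1/2}W_z)(\diag(g_1,\dots,g_k)),$$
which depends only on the lattices $g_i\oo^c$. For $k=1$ we have $w_z(g) = W_z(g) = |g|^{z_1}$.

\section{Main result}

For a partition $\mu$ with at most $c$ parts, padded with zeros, let $\varpi^\mu = \diag(\varpi^{\mu_1},\dots,\varpi^{\mu_c})$.

\begin{theorem}[Zelingher]\label{thm:main}
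For every $z$ satisfying \eqref{eq:condition} and every partition $\mu$ with at most $c$ parts,
$$W_z\begin{pmatrix} \varpi^\mu & \\ & I_{(k-1)c}\end{pmatrix} = \delta^{1/2}\begin{pmatrix} \varpi^\mu & \\ & I_{(k-1)c}\end{pmatrix} \cdot \Ht_\mu(q^{-z_1},\dots,q^{-z_k};q).$$
\end{theorem}

We deduce this from a branching rule. For $g = \diag(g_1,\dots,g_k)$ and $b = \diag(b_1,\dots,b_{k-1})$ with blocks in $\GL_c(F)$, write $b \prec g$ if their lattices interlace:
$$g_1\oo^c \subset b_1\oo^c \subset g_2\oo^c \subset \dots \subset b_{k-1}\oo^c \subset g_k\oo^c.$$

\begin{theorem}\label{thm:branching}
The vector $W_z$ exists. If $k \ge 2$ and $z' = (z_2,\dots,z_k)$, then
\begin{equation}\label{eq:branching}
w_z(g) = \sum_{b \prec g} \left(\frac{|g|}{|b|}\right)^{z_1} w_{z'}(b),
\end{equation}
where each $b_i$ is taken modulo $\GL_c(\oo)$ on the right.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
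If $g_2 = \dots = g_k = I_c$, then $b \prec g$ says that $g_1\oo^c \subset b_1\oo^c \subset \oo^c$ and that $b_i\oo^c = \oo^c$ for $i \ge 2$. So for $g_1 \in R$, induction on $k$ gives
\begin{equation}\label{eq:chains}
w_z(g_1,I_c,\dots,I_c) = \sum_{g_1\oo^c = L_0 \subset L_1 \subset \dots \subset L_k = \oo^c}\ \prod_{i=1}^k y_i^{\len(L_i/L_{i-1})}.
\end{equation}
Take $g_1 = \varpi^\mu$ and apply Proposition \ref{prop:flags} to $E = \oo^c/\varpi^\mu\oo^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branching}]
We use induction on $k$. Let $k \ge 2$, $n = kc$ and $m = n-c$. Denote by $G', K', M', N', \delta'$ the objects attached to $k-1$, and view $G' = \GL_m(F)$ as the upper left corner of $G$. By induction, $\Delta_{z'}$ has a $(k-1,c)$ functional $\Lambda'$ and a spherical vector $v$ with $\Lambda'(\Delta_{z'}(a)v) = W_{z'}(a)$ for $a \in G'$. Put $\sigma(a) = |a|^{-z_1-n/2}\Delta_{z'}(a)$.

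Let $X = \Mat_{m \times n}(F)$, and let $X^\circ \subset X$ be the open set of matrices of rank $m$. The groups $G'$ and $G$ have commuting actions on $\Delta_{z'}$-valued functions on $X$ or on $X^\circ$, given by
$$(a \cdot \xi)(x) = \sigma(a)\xi(a^{-1}x), \qquad (h\xi)(x) = |h|^{z_1+m/2}\xi(xh) \qquad (a \in G',\ h \in G).$$
Let $\Sch$ be the space of locally constant, compactly supported functions $X \to \Delta_{z'}$, and let $\Sch^\circ$ be the subspace of those supported in $X^\circ$. Both actions on $\Sch$ are smooth. Let $\phi_0, \phi_1, \phi_2$ be the characteristic functions of the compact open sets
$$\{x : x\oo^n \subset \oo^m\} \ \supset\ \{x : x\oo^n = \oo^m\} \ \supset\ \{(\kappa \ \ Y) : \kappa \in K',\ Y \in \Mat_{m \times c}(\oo)\},$$
and put $\xi_i = \phi_i v$. All three $\xi_i$ are fixed by $K'$. Moreover $\xi_0$ and $\xi_1$ are fixed by $K$, and $\xi_1, \xi_2 \in \Sch^\circ$.

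We will define a linear form $B$ on $\Sch$ and show that $W_z(h) = B(h\xi_0)$.

\medskip
\emph{Step 1: the form $B$.} Let $x_0 = (I_m \ \ 0)$. For $\xi \in \Sch$ put
$$J(\xi) = \int_N \Lambda'(\xi(x_0u))\,\psi^{-1}(u)\,du, \qquad B(\xi) = \int_{N' \backslash G'} J(a \cdot \xi)\,da.$$
The matrix $x_0u$ consists of the first $k-1$ block rows of $u$, so the first integrand has compact support. For $u' \in N'$ we have $u'x_0 = x_0u'$, and the substitution $u \mapsto u'u$ gives $J(u' \cdot \xi) = J(\xi)$. Thus the second integrand is defined on $N' \backslash G'$. By the Iwasawa decomposition,
\begin{equation}\label{eq:iwasawa}
B(\xi) = \sum_{b \in M'/(M' \cap K')} \delta'(b)^{-1} \int_{K'} J(b\kappa \cdot \xi)\,d\kappa.
\end{equation}

This sum is finite. Indeed, $\xi$ has finitely many $K'$-translates, so it is enough to show that $b \mapsto J(b \cdot \xi)$ has compact support in $M'$. Choose $r$ such that $\xi$ is supported in $\varpi^{-r}\Mat_{m \times n}(\oo)$ and is invariant under translation by $\varpi^{r}\Mat_{m \times n}(\oo)$. Suppose that $J(b \cdot \xi) \ne 0$. The blocks of $b^{-1}x_0u$ on and above the diagonal are $b_i^{-1}$ and $b_i^{-1}u_{ij}$, so $b_i^{-1} \in \varpi^{-r}R$. Translating $u_{i,i+1}$ by $\varpi^rb_iR$ does not change $\xi(b^{-1}x_0u)$, so $\psi \circ \tr$ is trivial on $\varpi^rb_iR$, that is, $b_i \in \varpi^{-r}R$. These two bounds confine $b$ to a compact set.

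By construction,
\begin{equation}\label{eq:equivariance}
B(a \cdot \xi) = B(\xi), \qquad B(u\xi) = \psi(u)B(\xi) \qquad (a \in G',\ u \in N).
\end{equation}

\medskip
\emph{Step 2: the computation.} Let $g \in M$ and $b \in M'$. Then
$$J(b \cdot g\xi_0) = |g|^{z_1+m/2}\,|b|^{-z_1-n/2}\,W_{z'}(b) \int_N \phi_0(b^{-1}x_0ug)\,\psi^{-1}(u)\,du.$$
The matrix $b^{-1}x_0ug$ is integral exactly when $g_i\oo^c \subset b_i\oo^c$ for all $i < k$ and $u_{ij} \in b_iRg_j^{-1}$ for all $i<j$. So the integral factors over the blocks $u_{ij}$. By \eqref{eq:orthogonality} it vanishes unless $b \prec g$, and then it equals
$$\prod_{1 \le i<j \le k} |b_i|^c|g_j|^{-c} = |b|^{n/2}\delta'(b)^{1/2} \cdot |g|^{-m/2}\delta(g)^{1/2}.$$
Since $g\xi_0$ is fixed by $K'$, \eqref{eq:iwasawa} becomes
\begin{equation}\label{eq:computation}
B(g\xi_0) = \delta(g)^{1/2} \sum_{b \prec g} \left(\frac{|g|}{|b|}\right)^{z_1} w_{z'}(b).
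\end{equation}
In particular $B(\xi_0) = 1$. We also have $B(\xi_2) = 1$, because $\phi_2(b^{-1}x_0u) \ne 0$ exactly when $b \in K'$ and $u \in K$.

It remains to show that $h \mapsto B(h\xi_0)$ lies in the model. We do this first for $\xi_1$.

\medskip
\emph{Step 3: $h \mapsto B(h\xi_1)$ is a non-zero vector in the model.} Realize $\Delta_z$ as the space of locally constant functions $f \colon X^\circ \to \Delta_{z'}$ that are fixed by $G'$. This is induction in stages: $G$ is transitive on $X^\circ$, and the function $\tilde f(h) = (hf)((0 \ \ I_m))$ satisfies
$$\tilde f\left(\begin{pmatrix} d & * \\ 0 & a \end{pmatrix}h\right) = |d|^{z_1+m/2}\,|a|^{-c/2}\,\Delta_{z'}(a)\tilde f(h) \qquad (d \in \GL_c(F),\ a \in G'),$$
which is the rule defining the normalized induction of $|\det|^{z_1} \boxtimes \Delta_{z'}$.

On $X^\circ$ the lattice $x\oo^n$ is a locally constant function of $x$. Hence $G'$ acts properly on $X^\circ$, and $A\xi = \int_{G'} a \cdot \xi\,da$ defines a $G$-map $A \colon \Sch^\circ \to \Delta_z$. For $x \in X^\circ$, the elements $a$ with $ax\oo^n = \oo^m$ form one coset of $K'$, so $\int_{G'}\phi_1(ax)\,da = 1$. It follows that $A(\phi_1f) = f$ for $f \in \Delta_z$, so $A$ is onto.

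Define $\Lambda(f) = B(\phi_1f)$. For $\xi \in \Sch^\circ$, the invariance of $B$ under $a^{-1}$ gives
$$\Lambda(A\xi) = \int_{G'} B\big(\phi_1\,(a \cdot \xi)\big)\,da = \int_{G'} B\big(\phi_1(a\,\cdot\,)\,\xi\big)\,da = B(\xi).$$
Here the integrals are finite sums, by properness and smoothness. By \eqref{eq:equivariance} and $B(\xi_2) = 1$, the form $\Lambda$ is therefore a $(k,c)$ functional on $\Delta_z$. The vector $A\xi_1$ is non-zero, since its value at $x_0$ is $v$. As $\Delta_z$ is irreducible, $h \mapsto \Lambda(hA\xi_1) = B(h\xi_1)$ is a non-zero vector in the model.

\medskip
\emph{Step 4: from $\xi_1$ to $\xi_0$.} For a lattice $L$ with $\varpi\oo^m \subset L \subset \oo^m$ and $\len(\oo^m/L) = r$, put $\eta(L) = (-1)^rq^{r(r-1)/2}$. Put $\eta(L) = 0$ for all other lattices in $F^m$. Then for every $x \in X$,
$$\phi_1(x) = \sum_{L \supset x\oo^n} \eta(L) = \int_{G'} \eta(a^{-1}\oo^m)\,\phi_0(ax)\,da.$$
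To see the first equality we may assume that $x$ is integral, since otherwise both sides vanish. Let $e$ be the length of $\oo^m/(x\oo^n + \varpi\oo^m)$. By the $q$-binomial theorem, the sum is
$$\sum_{r=0}^e (-1)^rq^{r(r-1)/2}\binom{e}{r}_q = \prod_{i=0}^{e-1}(1-q^i).$$
This is $1$ if $e=0$ and $0$ otherwise, and by Nakayama's lemma $e = 0$ means $x\oo^n = \oo^m$.

The function $a \mapsto \eta(a^{-1}\oo^m)$ is compactly supported and $K'$-bi-invariant. Hence the vector $\int_{G'} \eta(a^{-1}\oo^m)\sigma(a)v\,da$ is spherical, and equals $\gamma v$ for some $\gamma \in \mathbb{C}$. Since $\phi_0(a\,\cdot\,)v = a^{-1} \cdot (\phi_0\,\sigma(a)v)$, the invariance of $B$ gives
$$B(h\xi_1) = \int_{G'} \eta(a^{-1}\oo^m)\,B\big(h(\phi_0\,\sigma(a)v)\big)\,da = \gamma B(h\xi_0) \qquad (h \in G).$$
By Step 3, $\gamma \ne 0$ and $h \mapsto B(h\xi_0)$ lies in the model. This function is spherical and takes the value $1$ at the identity. So it is $W_z$, and \eqref{eq:computation} is \eqref{eq:branching}.
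\end{proof}

\begin{remark}
For $k \ge 2$, formula \eqref{eq:chains} holds for all $g_1 \in \GL_c(F)$, since for $g_1 \notin R$ the sums in \eqref{eq:branching} and \eqref{eq:chains} are both empty. Thus $g_1 \mapsto W_z(\diag(g_1,I_{(k-1)c}))$ is $\GL_c(\oo)$-bi-invariant and supported in $R$. These are the remaining assertions of \cite[Theorem 3.4]{Zelingher}.
\end{remark}

Iterating \eqref{eq:branching} gives all the values of $W_z$. For a lattice $L = b\oo^c$, define $\deg L \in \mathbb{Z}$ by $|b| = q^{-\deg L}$.

\begin{corollary}\label{cor:GT}
For $u \in N$, $g = \diag(g_1,\dots,g_k) \in M$ and $\kappa \in K$,
$$W_z(ug\kappa) = \psi(u)\,\delta(g)^{1/2} \sum_{(L_{r,i})}\ \prod_{r=1}^k y_r^{\,d_r - d_{r+1}}.$$
The sum is over the finitely many arrays of lattices $L_{r,i} \subset F^c$, with $1 \le r \le k$ and $1 \le i \le k+1-r$, such that $L_{1,i} = g_i\oo^c$ and $L_{r,i} \subset L_{r+1,i} \subset L_{r,i+1}$. Here $d_r = \sum_i \deg L_{r,i}$ and $d_{k+1} = 0$.
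\end{corollary}

\begin{remark}
When $c=1$, a lattice is determined by its degree, and these arrays are the usual Gelfand--Tsetlin patterns. For $g_i = \varpi^{\lambda_i}$ the sum is $s_\lambda(y_1,\dots,y_k)$ if $\lambda_1 \ge \dots \ge \lambda_k$, and is empty otherwise. This is Shintani's formula in full.
\end{remark}

\begin{remark}
Let $k \ge 2$. The right-hand side of \eqref{eq:chains} is the convolution on $\GL_c(F)$ of the $k$ functions $\mathbf{1}_R(g)|g|^{z_i}$. Let $\omega$ be the normalized spherical matrix coefficient of an irreducible unramified representation $\pi$ of $\GL_c(F)$. Integration against $\omega(g)|g|^{s+(c-1)/2}$ turns convolutions of bi-invariant functions into products. So for $\operatorname{Re} s$ large, the unramified Godement--Jacquet computation \cite[Lemma 6.10]{GJ} gives
$$\int_{\GL_c(F)} W_z(\diag(g,I_{(k-1)c}))\,\omega(g)\,|g|^{s-\frac{1+(k-2)c}{2}}\,dg = \prod_{i=1}^k L(s+z_i,\pi).$$
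This is the result of Ginzburg from which the proof in \cite{Zelingher} starts.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Butler} L. M. Butler, \emph{Subgroup lattices and symmetric functions}, Mem. Amer. Math. Soc. 112 (1994), no. 539.

\bibitem{CFGK19} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. 217 (2019), 985--1068.

\bibitem{CFGK23} Y. Cai, S. Friedberg, D. Gourevitch and E. Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, Proc. Amer. Math. Soc. 151 (2023), 2831--2845.

\bibitem{CZ} O. Carmon and E. Zelingher, \emph{On Ginzburg--Kaplan gamma factors and Bessel--Speh functions for finite general linear groups}, arXiv:2406.14262.

\bibitem{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

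\bibitem{ChenCheng} S.-Y. Chen and Y. Cheng, \emph{Whittaker functions on $\GL_n$ via theta lifting}, arXiv:2602.06315.

\bibitem{FSX} Y. Fang, B. Sun and H. Xue, \emph{Godement--Jacquet $L$-functions and full theta lifts}, arXiv:1709.05759.

\bibitem{Ginzburg} D. Ginzburg, \emph{Tensor product $L$-functions on metaplectic covering groups of $GL_r$}, arXiv:1908.07720.

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{GomezZhu} R. Gomez and C.-B. Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. 24 (2014), 796--853.

\bibitem{Humphries} P. Humphries, \emph{Test vectors for nonarchimedean Godement--Jacquet zeta integrals}, arXiv:1903.02031.

\bibitem{Jacquet} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, in Automorphic forms and $L$-functions II, Contemp. Math. 489, Amer. Math. Soc., 2009, 57--172.

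\bibitem{Kirillov} A. N. Kirillov, \emph{New combinatorial formula for modified Hall--Littlewood polynomials}, arXiv:math/9803006.

\bibitem{LM} E. Lapid and Z. Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. 156 (2020), 908--945.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Minguez} A. M\'{\i}nguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 717--741.

\bibitem{Sakellaridis} Y. Sakellaridis, \emph{A Casselman--Shalika formula for the Shalika model of $\GL_n$}, Canad. J. Math. 58 (2006), 1095--1120.

\bibitem{Sato} F. Sato, \emph{Fourier coefficients of Eisenstein series of $GL_n$, local densities of square matrices and subgroups of finite abelian groups}, Comment. Math. Univ. St. Pauli 54 (2005), 33--48.

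\bibitem{Shintani} T. Shintani, \emph{On an explicit formula for class-1 ``Whittaker functions'' on $GL_n$ over $\mathfrak{P}$-adic fields}, Proc. Japan Acad. 52 (1976), 180--182.

\bibitem{Tamagawa} T. Tamagawa, \emph{On the $\zeta$-functions of a division algebra}, Ann. of Math. 77 (1963), 387--405.

\bibitem{Zelevinsky} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980), 165--210.

\bibitem{Zelingher} E. Zelingher, \emph{On a Casselman--Shalika type formula for unramified Speh representations}, arXiv:2407.07774.

\end{thebibliography}

\end{document}
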